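# A short proof of the classification of bicritical rescaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiwi (for $d=2$) and Arfeux (for all $d$) showed that a degenerating sequence of bicritical rational maps of degree $d$ has at most two dynamically independent rescalings. When there are two, one is parabolic and the other is polynomial. We give a short elementary proof of this and of Arfeux's classification theorem for trees of spheres. Placing a fixed point of bounded multiplier at infinity turns the sequence into $\lambda_nR+b_n$, where $R$ does not depend on $n$. The classification then follows from the partial fraction expansion of $R$ and a Schwarz lemma.

## 1. Introduction

A rational map of degree $d\ge2$ is *bicritical* if it has exactly two critical points. Equivalently, it is $A\circ z^d\circ A'$ with $A,A'$ Möbius. Throughout, $(f_n)$ is a sequence of bicritical maps of degree $d$.

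### 1.1. The theorems

We first recall what we need of the definitions in [A]. A *tree of spheres* $T^Y$ is a finite tree with set of leaves $Y$, whose internal vertices have valence at least $3$. Each internal vertex $v$ carries a Riemann sphere $\mathbb S_v$ and a map $a_v\colon Y\to\mathbb S_v$. This map identifies two leaves exactly when they lie in the same branch at $v$.

A *dynamical system between trees of spheres* $(\mathcal F,T^X)$ has a map $F\colon T^Y\to T^Z$, nonconstant holomorphic maps $f_v\colon\mathbb S_v\to\mathbb S_{F(v)}$, and a third tree $T^X$ with $X\subset Y\cap Z$. The internal vertices of $T^X$ belong to both $T^Y$ and $T^Z$, with the same spheres and the same maps $a_v|_X$. A *cycle of spheres* is a periodic orbit of internal vertices of $T^X$. It is *critical* if its return map has degree at least $2$.

The system is *approximated* by $(f_n,y_n,z_n)$ if the following holds. The maps $y_n\colon Y\to\hat{\mathbb C}$ and $z_n\colon Z\to\hat{\mathbb C}$ are injections that agree on $X$ and satisfy $f_ny_n=z_nF$. Two *critical leaves* in $Y$ mark the critical points of $f_n$. Finally, there are isomorphisms $\phi^Y_{n,v}\colon\hat{\mathbb C}\to\mathbb S_v$ and $\phi^Z_{n,w}\colon\hat{\mathbb C}\to\mathbb S_w$, equal at the internal vertices of $T^X$, such that
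$$\phi^Y_{n,v}\,y_n\to a_v,\qquad \phi^Z_{n,w}\,z_n\to a_w,\qquad \phi^Z_{n,F(v)}\,f_n\,(\phi^Y_{n,v})^{-1}\to f_v. \tag{1}$$
Convergence of rational maps always means locally uniform convergence outside a finite set.

**Theorem 1** ([A, Theorem 1]). *Let $(\mathcal F,T^X)$ be approximated by $(f_n,y_n,z_n)$, and suppose that $y_n(X)$ contains all fixed points of $f_n$. Then there are at most two critical cycles of spheres, and their return maps have degree $d$.*

*Suppose there is a critical cycle of period at least $2$. Then there is a fixed vertex $w_0$ separating three fixed leaves, and $f_{w_0}$ has finite order $q>1$. Let $v_0$ be the vertex separating $w_0$ and the two critical leaves. One of the following holds.*

1. *The vertex $v_0$ lies in a critical cycle of period $q$, whose return map $g$ has a parabolic fixed point. If there is a second critical cycle, then its period is greater than $q$, its return map has a fixed point of local degree $d$, and a critical point of $g$ eventually maps to the parabolic fixed point.*
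2. *We have $F^k(v_0)\notin T^X$ for some $0\le k<q$. There is exactly one critical cycle. Its period is greater than $q$, and its return map has a fixed point of local degree $d$.*

A *rescaling* is a sequence of Möbius maps $M=(M_n)$ such that $M_n^{-1}f_n^kM_n$ converges, for some $k\ge1$, to a map of degree at least $2$. The least such $k$ is the *period*, and the corresponding limit is the *rescaling limit*. Following [K2], let $p$ be a common multiple of the periods of two rescalings $M,N$. They are *dependent* if, for some $1\le m\le p$, both $N_n^{-1}f_n^mM_n$ and $M_n^{-1}f_n^{p-m}N_n$ have nonconstant limits along a subsequence.

**Theorem 2** ([K2, Theorem 2] for $d=2$; [A, Theorem 2]). *The sequence $(f_n)$ has at most two pairwise independent rescalings. Suppose it has a rescaling whose period is at least $2$ along every subsequence. Then, after passing to a subsequence, exactly one of the following holds.*

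1. *There are two independent rescalings, of periods $q'>q>1$. The period $q$ limit has degree $d$, a multiple fixed point and a prefixed critical point. The period $q'$ limit is conjugate to a polynomial of degree $d$.*
2. *There is a rescaling whose limit has degree $d$ and a multiple fixed point, and every other rescaling is dependent on it.*

The conditions "period at least $2$" are automatic when $(f_n)$ diverges in moduli space, which is the setting of [A]. Indeed, a limit of period one has degree $d$ by Lemma 2 below. The passage to a subsequence is made in the proof in [A], although it is omitted from the statement there. Section 5 shows that it cannot be avoided.

### 1.2. Earlier proofs, and what is new

The parabolic limits were found for $d=2$ by Stimson [S] and Epstein [E]. Kiwi's classification for $d=2$ [K1, K2] uses dynamics on the Berkovich line, including Rivera-Letelier's theory of Fatou components, and a reduction from sequences to holomorphic families. Arfeux's proof uses covers of trees of spheres, his Branch and Annulus Lemmas, an extension lemma, and a case analysis of the positions of the fixed points. Later work builds on these proofs. Nie and Pilgrim [NP, §2] take the count and the types of the bicritical cycles from Arfeux's theorem. Favre and Gong [FG] use Kiwi's classification.

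**What is new here is the proof in §3.** It replaces the tools above by one normal form and a direct computation, valid for all $d$. It uses no lemma from those papers. Its only inputs from dynamics are two classical facts about a rational map of degree $d\ge2$ [M, §§10 and 12].

* **Index formula.** If no fixed point has multiplier $1$, the $d+1$ fixed point multipliers satisfy $\sum 1/(1-\mu_i)=1$. Hence there is always a multiplier within distance $d+1$ of $1$.
* **Fatou's theorem.** Given a fixed point of multiplier $1$, some critical orbit converges to it without landing on it.

The language of §2 is standard, and we include its proofs for completeness. The action on balls is the elementary part of non-Archimedean dynamics [B, K2]. Ultrafilters and nonstandard analysis were applied to degenerating rational maps by Kabelka [Ka], Luo [L] and Favre–Gong [FG]. Normal forms with a distinguished fixed point are familiar for quadratic maps [E, Ka]. The use of Fatou's theorem to eliminate one critical point is as in [A].

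## 2. Balls

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Let $K$ be the field of complex sequences modulo equality on a set in $\omega$. It is algebraically closed, since equations can be solved term by term. For $x=(x_n)\in\mathbb P^1(K)$ put $\bar x=\lim_\omega x_n\in\hat{\mathbb C}$, and let
$$\mathcal O=\{x:\bar x\ne\infty\},\qquad \mathfrak m=\{x:\bar x=0\}.$$
Write $|x|\le|y|$ if $x\in y\mathcal O$. This defines an ultrametric absolute value with values in the totally ordered group $K^\times/\mathcal O^\times$, together with $0$. Thus $|x|<|y|$ means $x_n/y_n\to0$ along $\omega$, and nonzero complex constants have absolute value $1$.

A sequence $(h_n)$ of rational maps of fixed degree defines $h\in K(z)$ of the same degree. Write $h=P/S$ in lowest terms, with coefficients in $\mathcal O$ and not all in $\mathfrak m$. The *reduction* of $h$ is $\bar h=\bar P/\bar S$, which may be the constant $\infty$. Regarded as forms of degree $\deg h$, the polynomials $\bar P,\bar S$ have a finite set $H\subset\hat{\mathbb C}$ of common zeros. This set is empty if $\deg\bar h=\deg h$, and
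$$\overline{h(z)}=\bar h(\bar z)\qquad\text{whenever }\bar z\notin H. \tag{2}$$
So $h_n\to g$ implies $\bar h=g$. Conversely, $h_n\to\bar h$ along any subsequence on which the coefficients tend to their $\omega$-limits. One subsequence can be chosen to serve finitely many maps $h$.

A *ball* is a set $B=x+r\mathcal O$ with $r\neq0$. Its radius is $\operatorname{rad}B=|r|$, and $\varphi(u)=x+ru$ is a *chart* for it. The *classes* of $B$ are the fibres of the map $\mathbb P^1(K)\to\hat{\mathbb C}$ given by $z\mapsto\overline{\varphi^{-1}(z)}$. The class labelled $\infty$ is the complement of $B$, and the other classes are called *finite*. Two distinct balls are either disjoint, or one lies in a finite class of the other.

A ball *separates* points if they lie in different classes. A statement holds at *generic* points of $B$ if it holds outside finitely many classes.

**Lemma 1.** *Let $h\in K(z)$ be nonconstant and let $B$ be a ball with chart $\varphi$. There is a unique ball $h_*B$ such that, for a chart $\psi$ of it, the reduction $h_B$ of $\psi^{-1}h\varphi$ is nonconstant. The map $h$ sends generic points of $B$ to generic points of $h_*B$, and*
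$$(k\circ h)_*=k_*h_*,\qquad (k\circ h)_B=k_{h_*B}\circ h_B .$$
*If $\deg h_B=\deg h$, then $h$ maps every class $u$ of $B$ into the class $h_B(u)$ of $h_*B$.*

*Proof.* Write $h\varphi=P/S$, where $S\in\mathcal O[u]$ has some coefficient $S_j=1$. Let $x$ be the coefficient $P_j$, and write $P-xS=rU$ with $U\in\mathcal O[u]$ and $\bar U\ne0$. Since $U_j=0$, the map $\bar U/\bar S$ is nonconstant. So $x+r\mathcal O$ has the required property.

By (2), $h$ sends generic points of $B$ to generic points of any ball with this property. This gives uniqueness. The remaining claims also follow from (2). ∎

In particular, Möbius maps act on balls and preserve separation. Hence three distinct points are separated by exactly one ball, as is clear for $0,1,\infty$.

**Lemma 2.** *Let $f=(f_n)$. Then $\deg f_B=d$ if $B$ separates the two critical points of $f$, and $\deg f_B=1$ otherwise.*

*Proof.* By Lemma 1 we may take $f=z^d$. If $B$ separates $0$ and $\infty$, then $B=r\mathcal O$ and $f(ru)/r^d=u^d$. Otherwise $B=x+r\mathcal O$ with $|r|<|x|$, and $((x+ru)^d-x^d)/(dx^{d-1}r)$ reduces to $u$. ∎

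Call $B$ *critical* in the first case. A cycle of $f_*$ is *critical* if it contains a critical ball. The *return map* at a ball $B$ of period $p$ is $(f^p)_B$, computed with the same chart in source and target. We write $B_k=f_*^kB$.

**Lemma 3 (Schwarz lemma).** *Let $C$ be a finite class of $B$ containing no pole of $h$, and let $D\subset C$ be a ball. Then the class $h_B(C)$ of $h_*B$ is finite and contains $h_*D$, and*
$$\frac{\operatorname{rad}h_*D}{\operatorname{rad}h_*B}\le\frac{\operatorname{rad}D}{\operatorname{rad}B}.$$
*The inequality is strict if $D$ contains a critical point of $h$. If $B$ contains no pole of $h$, then $h_B$ is a polynomial.*

*Proof.* Using charts, assume $B=h_*B=\mathcal O$. Write $h=P/S$ as in the definition of the reduction. Since $\bar S\ne0$, the polynomial $S$ is a unit times a product of factors $z-p$ with $|p|\le1$ and $1-z/p$ with $|p|>1$, where the $p$ are poles. Hence $|S|=1$ on $C$. So $h$ maps $C$ into the finite class $\bar h(C)$, and for $x,x+t\in C$ we have
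$$h'(x)\in\mathcal O,\qquad h(x+t)-h(x)-h'(x)t\in t^2\mathcal O.$$
Write $D=x+r\mathcal O$, where $|r|<1$. Then $h(D)\subset h(x)+r\mathcal O$, and $h(D)\subset h(x)+r^2\mathcal O$ if $x$ is critical. Any ball containing $h(D)$ contains $h_*D$, because $h(D)$ meets at least two finite classes of $h_*D$. This proves the claims about $D$. If $B$ contains no pole, then $\bar h$ is finite on all of $\mathbb C$, so it is a polynomial. ∎

**Lemma 4.** *Let $D\subsetneq B$ be periodic balls of $f$, and suppose $D$ contains a critical point. Let $C_0$ be the class of $B$ containing $D$, and put $C_{k+1}=f_{B_k}(C_k)$. Then some $C_k$ is a finite class of $B_k$ containing a pole of $f$.*

*Proof.* Otherwise Lemma 3 applies inductively at every step. The periodic sequence $\operatorname{rad}D_k/\operatorname{rad}B_k$ then never increases and drops at the first step, which is impossible. ∎

## 3. The classification

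**Theorem 3.** *Suppose $f=(f_n)$ has a critical cycle. If a critical ball is fixed, it is the only critical cycle. Otherwise there is $q\ge2$ such that, after a Möbius conjugacy over $K$, the following hold.*

* **(a)** *The critical points are $0$ and $-1$. The ball $\mathcal O$ has period $q$ and is the only critical ball in its cycle. Its return map $g$ has degree $d$ and fixes $\infty$ with multiplier $1$.*
* **(b)** *There is at most one other critical cycle. If it exists, it has period $q'>q$ and contains exactly one critical ball, its return map is a polynomial of degree $d$, and a critical point of $g$ eventually maps to $\infty$.*
* **(c)** *There is a fixed ball $W\supsetneq\mathcal O$ separating three fixed points of $f$, one of which is $\infty$. The map $f_W$ has order $q$.*

*Proof.* First suppose a critical ball is fixed. Conjugate so that it is $\mathcal O$ and the critical points are $0,\infty$. Let $D\neq\mathcal O$ be a critical ball of period $p$. After conjugating by $1/z$ if necessary, $0\in D\subset\mathfrak m$. The reduction of $f^p$ has full degree, so $f^p$ maps $\mathfrak m$ into a single class. That class is $\mathfrak m$, since $D_p=D$. So $f^p$ has no pole in $\mathfrak m$, and Lemma 3 gives $\operatorname{rad}D_p<\operatorname{rad}D$, a contradiction.

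From now on no critical ball is fixed, and $D$ is a periodic critical ball.

**Step 1. A normal form.** By the index formula, $f$ has a fixed point with multiplier in $\mathcal O$. Move it to $\infty$. The ball $D$ contains a critical point, which we translate to $0$. Write the other critical point as $-1/\varepsilon$, allowing $\varepsilon=0$. Then $D=r\mathcal O$ with $|\varepsilon r|\le1$.

Put $Q(w)=(1+w)^d-w^d=dw^{d-1}+\dots+1$. Both $f$ and
$$\frac{z^d}{Q(\varepsilon z)}=\frac1{(\varepsilon+1/z)^d-\varepsilon^d}$$
are Möbius functions of $(\varepsilon+1/z)^d$, and both fix $\infty$. So $f=a+\kappa z^d/Q(\varepsilon z)$ for some $a$ and $\kappa\neq0$. Rescaling $z$, and renaming $a,\varepsilon,r$, we obtain
$$f(z)=a+\frac{z^d}{Q(\varepsilon z)}. \tag{3}$$
The multiplier at $\infty$ is $d\varepsilon^{d-1}$, so $|\varepsilon|\le1$.

For $|\eta|\le1$ the reduction of $u^d/Q(\eta u)$ has degree $d$, because $Q(0)=1$. Taking $\eta=\varepsilon$ shows that $|a|>1$, as otherwise $\mathcal O$ would be a fixed critical ball. Taking $\eta=\varepsilon r$ shows that $D_1=a+r^d\mathcal O$.

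**Step 2. We have $|\varepsilon|=1$.** Suppose $|\varepsilon|<1$. For $|z|\ge|a|$,
$$|Q(\varepsilon z)|\le\max(1,|\varepsilon z|)^{d-1}<|z|^{d-1},$$
so (3) gives $|f(z)|>|z|$ unless $z$ is a pole. For a ball $B$ put $\|B\|=\max_{z\in B}|z|$. This is the value of $|z|$ at generic points of $B$. Hence $\|B\|\ge|a|$ implies $\|B_1\|>\|B\|$. Since $a\in D_1$, the sequence $\|D_k\|$ is strictly increasing for $k\geq1$. This contradicts the periodicity of $D$.

**Step 3. The action on balls.** Take $\varepsilon z$ as the new coordinate. Then (3) becomes
$$f=L\circ R,\qquad L(z)=\lambda z+b,\qquad |\lambda|=1,\quad |b|>1,$$
where $\lambda=1/(d\varepsilon^{d-1})$, $b=\varepsilon a-\lambda(d-1)/2$, and
$$R(z)=\frac{dz^d}{Q(z)}+\frac{d-1}2=z+\sum_{j=1}^{d-1}\frac{s_j}{z-p_j}. \tag{4}$$
The poles $p_j=1/(e^{2\pi ij/d}-1)$ are simple, so the residues $s_j$ are nonzero complex constants. The critical points are $0$ and $-1$, and $0\in D$. The critical balls are $\mathcal O$ and the smaller balls containing $0$ or $-1$.

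Formula (4) gives three facts.

* We have $R_*\mathcal O=\mathcal O$ and $R_{\mathcal O}=R$.
* Let $B\ne\mathcal O$ have radius at least $1$. Its generic points satisfy $|z|>1$, so $R(z)-z\in\mathfrak m$. Hence $R_*B=B$ and $R_B=\mathrm{id}$.
* Let $B=p_j+t\mathcal O$ with $|t|<1$. Then $tR(p_j+tu)$ reduces to $s_j/u$, so $R_*B=t^{-1}\mathcal O$.

Since $L$ preserves radii, we conclude:

> $(*)$ If $\operatorname{rad}B\ge1$, then $f_*B=L(B)$, which has the same radius. If $\operatorname{rad}B<1$ and $B$ contains a pole of $f$, then $\operatorname{rad}f_*B>1$.

**Step 4. Proof of (a).** Each ball $\mathcal O_k=L^k(\mathcal O)$ has radius $1$. So either it equals $\mathcal O$, or it is disjoint from $\mathcal O$ and contains no pole or critical point.

Suppose $\mathcal O$ is not periodic. Then $D$ lies in the class $\mathfrak m$, which contains no pole. By Lemma 3 and induction, $D_k$ lies in a finite class of $\mathcal O_k$ for every $k$. So $D_k$ never returns to $\mathcal O$, a contradiction.

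Thus $\mathcal O$ has some period $q$, and $q\ge2$ because $|b|>1$. Put $\sigma_k=1+\lambda+\dots+\lambda^{k-1}$. Then $L^k(z)=\lambda^kz+b\sigma_k$, so $q$ is the least $k\geq 1$ with $b\sigma_k\in\mathcal O$. In particular $\bar\sigma_q=0$, and so $\bar\lambda^q=1$. Using $L^k$ as the chart of $\mathcal O_k$ for $0\le k<q$, Step 3 gives the return map
$$g=\overline{L^q}\circ R=R+\tau,\qquad \tau=\overline{b\sigma_q}\in\mathbb C.$$
By (4), it has degree $d$ and multiplier $1$ at $\infty$.

**Step 5. Proof of (b).** Any other critical cycle contains a ball $E\subsetneq\mathcal O$ around a critical point $c\in\{0,-1\}$. By Lemma 4 applied to $E\subsetneq\mathcal O$, the $g$-orbit of $c$ hits some $p_j$, and hence hits $\infty$. By Fatou's theorem this cannot happen for both critical points of $g$. So $c$ is the same for all such balls $E$.

Since $E$ is periodic, $(*)$ shows that every $E_k$ has radius less than $1$, and then that no $E_k$ contains a pole. By Lemma 3 the return map at $E$ is a polynomial. By Lemma 4 no smaller periodic ball contains $c$. This holds for every such $E$, and the balls containing $c$ are nested, so $E$ is unique. Thus there is only one further critical cycle, $E$ is its only critical ball, and its return map has degree $d$.

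Finally, Lemma 3 shows that $E_k\subset\mathcal O_k$ for $0<k<q$, and that $E_q$ lies in the class $g(c)$ of $\mathcal O$. We have $g(c)\ne c$, since $c$ eventually maps to $\infty$. So the period of $E$ exceeds $q$.

**Step 6. Proof of (c).** Let $W=b\mathcal O$. By Step 3, $W$ is fixed, and $f_W(u)=\bar\lambda u+1$ in the chart $z=bu$. The order $k$ of $\bar\lambda$ divides $q$, and
$$\sigma_q=\sigma_k\,(1+\lambda^k+\dots+\lambda^{q-k}).$$
The last factor reduces to $q/k\neq0$. So $b\sigma_k\in\mathcal O$, which forces $k=q$. Thus $f_W$ has order $q$.

The finite fixed points of $f$ are the roots of the polynomial $Q(z)(z-b-\lambda R(z))$. Substitute $z=bu$ and divide by $db^d$. The result lies in $\mathcal O[u]$, has the unit $1-\lambda$ as leading coefficient, and reduces to
$$u^{d-1}\big((1-\bar\lambda)u-1\big).$$
So $f$ has fixed points in the classes $0$ and $1/(1-\bar\lambda)$ of $W$, as well as the fixed point $\infty$. ∎

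In all cases a critical cycle contains exactly one critical ball. Its return maps at different balls therefore have degree $d$ and are Möbius conjugate to each other.

## 4. Proofs of Theorems 1 and 2

It remains to translate. For a Möbius map $M$ over $K$, put $B_M=M_*\mathcal O$. By Lemma 1,
$$N^{-1}f^kM\text{ has nonconstant reduction}\iff f_*^kB_M=B_N. \tag{5}$$
When this holds with $M=N$, the reduction is conjugate to $(f^k)_{B_M}$.

### Proof of Theorem 1

Identify each $\mathbb S_v$ with $\hat{\mathbb C}$. The markings $y_n,z_n$ turn leaves into points of $\mathbb P^1(K)$. To an internal vertex $v$ of $T^Y$ or $T^Z$ attach the ball $\beta(v)=B_M$, where $M=(\phi_{n,v}^{-1})$. The two definitions agree on $T^X$.

By (1), $v$ separates two leaves exactly when $\beta(v)$ does. Every internal vertex separates some three leaves, and is the only vertex that does so. Hence $\beta$ is injective on each tree. By (1) and (5),
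$$\beta(F(v))=f_*\beta(v).$$
So distinct critical cycles of spheres give distinct critical cycles of balls, with the same periods and conjugate return maps. The first assertion follows from Theorem 3.

Now suppose a critical cycle has period at least $2$, so that (a), (b) and (c) hold. Since $X$ is finite, every fixed point of $f$ is marked by a leaf in $X$. Let $w_0\in T^X$ be the vertex separating the three fixed leaves given by (c). Then $\beta(w_0)=W$. By injectivity on $T^Z$ we have $F(w_0)=w_0$, and $f_{w_0}$ has order $q$.

Let $v_0\in T^Y$ be the vertex separating the leaves $\infty,0,-1$. Then $\beta(v_0)=\mathcal O$. Since $W\supsetneq\mathcal O$, the two critical leaves lie in one branch at $w_0$, and the leaf $\infty$ lies in another. So $v_0$ is also the vertex separating $w_0$ and the critical leaves.

If $F^k(v_0)\in T^X$ for all $0\le k<q$, then $F^q(v_0)=v_0$ by injectivity on $T^Z$. In this case (a) and (b) give alternative 1. Otherwise $v_0$ lies in no cycle of spheres, so no cycle of spheres corresponds to the cycle of $\mathcal O$. Every critical cycle of spheres then corresponds to the cycle in (b), which gives alternative 2. ∎

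### Proof of Theorem 2

Formula (5) has three consequences.

* **(i)** If $M$ is a rescaling of period $k$, then $B_M$ lies in a critical cycle whose period $p$ divides $k$. The rescaling limit has degree $d^{k/p}$.
* **(ii)** If $B_M$ lies in a critical cycle of period $p$, then along a subsequence $M$ is a rescaling of period $p$, with limit conjugate to the return map. Indeed, choose the subsequence so that $M_n^{-1}f_n^jM_n$ converges to its reduction for $1\le j\le p$. This reduction is constant for $j<p$.
* **(iii)** If the balls of two rescalings lie in one cycle, the rescalings are dependent. Conversely, the balls of dependent rescalings lie in one cycle whenever $\omega$ contains the subsequence that witnesses the dependence.

By (i), (iii) and Theorem 3, there are at most two pairwise independent rescalings.

Now assume some rescaling has period at least $2$ along every subsequence. By (i) and (ii), statements (a) and (b) hold for every subsequence and every $\omega$.

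Suppose some subsequence has two independent rescalings, and pass to it. By (iii), their balls lie in the two cycles of Theorem 3. Applying (ii) to both at once gives alternative 1. If no subsequence has two independent rescalings, apply (ii) to the cycle in (a). This gives alternative 2.

Finally, by (i) and (iii), dependent rescalings whose limits have degree $d$ have equal periods. So the rescaling in alternative 2 cannot be dependent on both rescalings in alternative 1, and the alternatives exclude each other. ∎

## 5. The subsequences in Theorem 2 are necessary

This section is not used in the proofs.

First, let $f_n$ alternate between $z^2$ and $e^{2\pi i/3}z^2$. Then $f_n^2=z^4$, so the identity is a rescaling of period $2$. But all the $f_n$ are conjugate to $z^2$, and there is no parabolic limit. So the hypothesis on the period must be stable under passing to subsequences.

Second, the conclusion can fail for the full sequence even under that hypothesis. Consider
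$$f(z)=\frac{(z-\rho)(z-s)}{z^2},\qquad s=\frac{1-2\rho}{1-\rho},$$
which has the cycle $0\mapsto\infty\mapsto1\mapsto\rho\mapsto0$. Let $t\to0$. Keeping the leading term of the displacement from this cycle, we have
$$\begin{aligned}
\rho=t:&\qquad t^3u\mapsto t^{-5}u^{-2}\mapsto 1-t^5u^2\mapsto\rho-t^5u^2\mapsto t^3u^2,\\
\rho=1+t:&\qquad -t^2u\mapsto t^{-5}u^{-2}\mapsto 1-t^4u^2\mapsto\rho+t^3u^2\mapsto -t^2u^2.
\end{aligned}$$
So both families have a rescaling of period $4$ with limit $u^2$. Both also have the parabolic limit $1+u^2/(u-1)$. It is the limit of $f^3(tu)/t$ in the first family, and of $f^2(u)$ in the second.

Take $t=1/n$ for $n\ge3$, using the first family for even $n$ and the second for odd $n$. The full sequence has a rescaling of period $4$. Either alternative of Theorem 2 would give it a rescaling whose limit is quadratic with a multiple fixed point. Since $u^2$ has no multiple fixed point, Theorem 3 and (i) show that this rescaling has period $3$, by taking $\omega$ to contain the even integers. Taking $\omega$ to contain the odd integers shows that it has period $2$. So neither alternative holds for the full sequence.
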